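\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[]{The porous medium equation with measure sources:\\ sharp well-posedness theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the well-posedness of the equation $u_t-\Delta(|u|^{m-1}u)=\mu$ when $\mu$ is a measure in space \emph{and time}. Solutions obtained by approximation were known to exist for $m>(N-2)/N$, but their uniqueness was open. We prove that a non-negative measure gives rise to at most one non-negative very weak solution, for every non-decreasing nonlinearity. For finite signed measures in a bounded domain, and all $m>0$, we show that a solution exists if and only if the spatial projection of $|\mu|$ satisfies an explicit capacity condition, which is void for $m>(N-2)/N$. There is then exactly one solution whose modulus lies below a non-negative solution. It obeys the $L^1$ contraction principle and, for $m>(N-2)/N$, depends continuously on $\mu$ in the weak topology. Finally, for $m>1$, we prove uniqueness of non-negative solutions in the whole space without growth assumptions, and we identify the optimal growth of $\mu$. The main tool is a maximum principle for time-integrated potentials that requires no boundedness of solutions.
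\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper deals with existence, uniqueness, and continuous dependence for the \emph{porous medium equation with a measure source}
\begin{equation}\label{pme}
u_t-\Delta(u^m)=\mu \qquad \text{in}\;\;\Omega\times[0,T)\,.
\end{equation}
Here $m>0$, $u^m$ stands for $|u|^{m-1}u$, and $\Omega$ is either a bounded smooth domain of $\R^N$ or the whole space, with $N\ge2$. The datum $\mu$ is a Radon measure on $\Omega\times[0,T)$, whose restriction to $t=0$ plays the role of the initial datum. Nothing is assumed on how $\mu$ is distributed in space and time. It may describe, for instance, wells that move along arbitrary trajectories, or instantaneous injections at a dense set of times.

Equation \eqref{pme} is also at the base of the potential theory of nonlinear diffusion. Every supercaloric function of the so-called Barenblatt class solves it in the interior, with $\mu\ge0$ its \emph{Riesz measure}; see \cite{KL,KLLP,MS}. To ask whether $\mu$ determines $u$ is therefore to ask for a nonlinear version of the Riesz representation theorem. We first recall what is known, writing throughout
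\[
m_c=\tfrac{N-2}{N}\,.
\]

\subsection{Initial measures and source measures: the known theory}
When $\mu\ge0$ is carried by $t=0$, the problem is well understood. Pierre \cite{P1} proved uniqueness for finite measures. For $m>1$, the papers \cite{AC,BCP,DK,DK2} identified the admissible initial traces in $\R^N$ and showed that they determine non-negative very weak solutions. Grillo, Muratori, Petitt and Simonov \cite{GMPS} have extended this theory to equations with a rough density, by means of potential methods. For $m\le m_c$, Pierre \cite{P2} showed that an initial measure produces a solution precisely when it does not charge sets of zero $C_{2,1/(1-m)}$ capacity. The uniqueness proofs in \cite{P1,DK,GMPS} rely on the fact that the singularity is confined to the initial time, and solutions are locally bounded afterwards.

This is no longer true for a genuine source, since $u$ may be unbounded near every point. For $m>m_c$, Lukkari \cite{L1,L2} constructed solutions by smoothing $\mu$. Existence results for more general equations, and pointwise potential estimates, are found in \cite{BVN,BDG1,BDG2,LS}. Uniqueness, on the other hand, is known only under extra conditions. It holds for mild solutions when $\mu$ is an integrable function, and for very weak solutions in $L^{m+1}$; see \cite{Vaz}. For non-degenerate nonlinearities, it holds for renormalized solutions when $\mu$ does not charge sets of zero parabolic capacity \cite{BPR}. Note that even the Barenblatt solution fails to be in $L^{m+1}$ when $N\ge2$. For a general $\mu$, to the best of our knowledge, it was not known whether two different approximations of $\mu$ lead to the same solution.

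A complete theory of \eqref{pme} should accomplish the following:
\begin{enumerate}
\item \emph{Prove that a non-negative measure has at most one non-negative very weak solution.}
\item \emph{Characterize the measures, of either sign, for which a solution exists.}
\item \emph{Find an intrinsic uniqueness class for signed measures, and prove stability under weak convergence of the data.}
\end{enumerate}

\subsection{Well-posedness for measure sources: our results}
We carry out this program in bounded domains.
\begin{enumerate}
\item Theorem \ref{thm:uniq} gives uniqueness of non-negative very weak solutions. It holds with $u^m$ replaced by any $\varphi(x,u)$ that is continuous and non-decreasing in $u$, and the lateral data may be measures as well.
\item Theorem \ref{thm:signed} shows that, for $m\le m_c$, a solution exists if and only if the projection of $|\mu|$ onto $\Omega$ does not charge sets of zero $C_{2,1/(1-m)}$ capacity. Thus Pierre's criterion governs arbitrary sources, and no parabolic capacity is involved.
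\item By the same theorem, there is exactly one solution whose modulus lies below a non-negative solution with finite measure datum. For $m>m_c$, it is the limit of every approximation of $\mu$ that is bounded in total variation.
\end{enumerate}

Our starting point is the method used in \cite[Section 6]{GMPS}, after Dahlberg and Kenig \cite{DK2}, to prove local boundedness. One passes to a potential of $u$ that is superharmonic in space and monotone in time. These two properties give $u\in L^{m+1}_{\mathrm{loc}}$, and $u$ is then identified through an $H^{-1}$ estimate, regularizing \emph{in time only}. In \cite{GMPS} the potential is locally bounded, whereas here it may be infinite on a dense set. We therefore prove the $L^{m+1}$ bound only on the sublevel sets of a fixed superharmonic function. We then replace the $H^{-1}$ norm by the energy of an obstacle problem, whose multiplier lives on such a set thanks to an inequality of Lewy--Stampacchia type \cite{LeSt}. The outcome is the maximum principle of Proposition \ref{pro:max}. To apply it we shift the data in time, a device that goes back to \cite{P1}. The dual formulation we work with is that of \cite{P1,BV}; see \cite{CGM} for a recent use with initial data on manifolds.

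\subsection{Further results: the Cauchy problem without growth assumptions}
For $m>1$ and $\Omega=\R^N$, Theorem \ref{thm:cauchy} shows that non-negative solutions are determined by $\mu$, with no condition at infinity. It also shows that the Aronson--Caffarelli growth rate is necessary and sufficient for local solvability. This extends the existence and uniqueness theorems of \cite{BCP,DK} from solutions to supersolutions.

\section{Preliminary material and statement of the main results}\label{sec:prelim}

Except in Theorem \ref{thm:cauchy} and Section \ref{sec:cauchy}, $\Omega$ is a bounded smooth domain. We take $T\in(0,\infty)$ and put $Q=\Omega\times(0,T)$.

\subsection{Potentials, measures, and notation}
Let $G$ and $P$ be the Green and Poisson operators of $-\Delta$ in $\Omega$. The function $\zeta=G1$ is comparable to the distance from $\partial\Omega$, and $L^1_\zeta$ denotes the space of functions that are integrable with weight $\zeta$. We have $\norm{G\nu}_{L^1}\le\int\zeta\,d|\nu|$, and
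\begin{equation}\label{green}
\norm{G\nu}_{L^r}\le C\int_\Omega\zeta\,d|\nu|\quad\text{if}\;\;r<\tfrac{N}{N-1}\,,\qquad
\norm{G\nu}_{L^r}\le C\,|\nu|(\Omega)\quad\text{if}\;\;r<\tfrac{N}{N-2}\,.
\end{equation}
Let $\Su$ be the cone of non-negative superharmonic functions in $L^1(\Omega)$. We use three classical facts, for which \cite{Ponce} is a convenient reference.
\begin{enumerate}[(F1)]
\item $\Su$ is stable under minima. If $q\in\Su$ and $q\le k\zeta$, then $q=G(-\Delta q)\in H^1_0(\Omega)$ and $\norm{\nabla q}_{L^2}^2\le k^2\int_\Omega\zeta$.
\item (Kato's inequality.) If $X,f\in L^1_{\mathrm{loc}}$ and $-\Delta X\le f$ in distributions, then $-\Delta X^+\le f\,1_{\{X>0\}}$.
\item If $Z\ge0$ and $\Delta Z$ is a Radon measure, the density of its absolutely continuous part is non-negative a.e.\ on $\{Z=0\}$. Indeed, at a.e.\ $x$ this density is the limit as $r\to0$ of $2(N+2)r^{-2}\big(|B_r|^{-1}\int_{B_r(x)}Z-Z(x)\big)$.
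\end{enumerate}

We denote by $\M$ the space of finite signed measures on $\Omega\times[0,T)$, with total variation norm $\norm{\cdot}$. The notation $\mu_n\wto\mu$ means that $\{\mu_n\}$ is bounded in $\M$ and converges to $\mu$ against $C_c(\Omega\times[0,T))$. For a space-time measure $\mu$ we set
\[
\mu_t=\mu(\,\cdot\times[0,t])\,,\qquad \mu_{s,t}=\mu_t-\mu_s\,.
\]
Thus $\mu_t=0$ for $t<0$, and for $t\ge T$ the measure $\mu_t=\mu_T$ is the spatial projection of $\mu$. Jordan decompositions are always taken in space-time: $\mu^\pm_t$ means $(\mu^\pm)_t$, and $|\mu|_T$ is the projection of $|\mu|$.

Let $\varphi(x,s)$ be measurable in $x$, and continuous, odd and non-decreasing in $s$. (For non-negative solutions, oddness only amounts to $\varphi(x,0)=0$.) We write $\varphi(u)$ for $\varphi(x,u)$, and
\[
w_u(t)=\int_0^t\varphi(u(s))\,ds\,.
\]

\begin{den}[Very weak solutions]\label{def:sol}
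Let $\mu$ be a measure on $\Omega\times[0,T)$ with $\int\zeta\,d|\mu|<\infty$, and let $g$ be a finite non-negative measure on $\partial\Omega\times[0,T)$. A solution with data $(\mu,g)$ is a function $u\in L^1_\zeta(Q)$ such that $\varphi(u)\in L^1(Q)$ and
\begin{equation}\label{weak}
-\iint_Q\big(u\,\psi_t+\varphi(u)\,\Delta\psi\big)\,dxdt=\int\psi\,d\mu-\int\partial_n\psi\,dg
\end{equation}
for all $\psi\in C^\infty(\overline Q)$ that vanish on $\partial\Omega\times[0,T]$ and near $t=T$. If $g=0$, we speak of a solution with datum $\mu$.
\end{den}

Identity \eqref{weak} is equivalent to the \emph{dual equation}
\begin{equation}\label{dual}
Gu(t)+w_u(t)=G\mu_t+Pg_t\qquad\text{for a.e.}\;\;t\in(0,T)\,.
\end{equation}
In one direction, take $\psi=G\eta\int_t^T\theta$ with $\eta\in C_c^\infty(\Omega)$ and $\theta\in C_c^\infty(0,T)$. In the other, multiply \eqref{dual} by $\Delta\psi_t$. We call $t$ a \emph{good time} if $u(t)\in L^1_\zeta(\Omega)$ and \eqref{dual} holds at $t$. By \eqref{dual}, two solutions with the same data and the same $w_u$ coincide.

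\subsection{Uniqueness of non-negative solutions}

\begin{thm}[Uniqueness and comparison of potentials]\label{thm:uniq}
Let $u$ and $v$ be non-negative solutions with non-negative data $(\mu,g)$ and $(\tilde\mu,\tilde g)$. If $\mu_t\le\tilde\mu_t$ and $g_t\le\tilde g_t$ for all $t$, then $w_u\le w_v$. In particular, non-negative data admit at most one non-negative solution.
\end{thm}

The choice $\varphi(x,s)=(s/\rho(x))^m$ covers the weighted equation $\rho\,u_t-\Delta(u^m)=\mu$ for \emph{any} measurable $\rho>0$. The Stefan problem is included too. When $\varphi(u)=u^m$ with $m\ge1$, a non-negative solution exists for all non-negative data; see Corollary \ref{cor:lateral}.

\subsection{Well-posedness for signed measures}
In this subsection $\varphi(u)=u^m$ and $g=0$. As usual, $C_{2,p}$ is the capacity associated with $W^{2,p}(\R^N)$.

\begin{den}[Admissible measures and dominated solutions]\label{def:adm}
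If $m>m_c$, every $\mu\in\M$ is called admissible, and a subset of $\M$ is called controlled if it is bounded. If $m\le m_c$, we call $\mu\in\M$ admissible if
\begin{equation}\label{cap}
|\mu|(E\times[0,T))=0\qquad\text{for all Borel sets $E\subset\Omega$ with}\;\;C_{2,\frac1{1-m}}(E)=0\,,
\end{equation}
and we call $\mathcal K\subset\M$ controlled if there is an admissible $\nu$ with $|\mu|_T\le|\nu|_T$ for all $\mu\in\mathcal K$.

A solution $u$ is dominated if $|u|\le q$, where $q$ is a solution with some datum in $\M$.
\end{den}

Non-negative solutions are dominated, whatever the sign of their datum. We say that $u_n\to u$ \emph{strongly} if $u_n\to u$ in $L^1_\zeta(Q)$ and $u_n^m\to u^m$ in $L^1(Q)$.

\begin{thm}[Existence, uniqueness, and stability]\label{thm:signed}
Let $m>0$ and $\mu\in\M$.
\begin{enumerate}[(i)]
\item A solution with datum $\mu$ exists if and only if $\mu$ is admissible.
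\item If $\mu$ is admissible, there is exactly one dominated solution with datum $\mu$, which we denote by $S[\mu]$.
\item If $\mu$ and $\nu$ are admissible, then
\begin{equation}\label{contr}
\int_\Omega\big(S[\mu](t)-S[\nu](t)\big)^+dx\le(\mu-\nu)^+(\Omega\times[0,t])\qquad\text{for a.e.}\;\;t\in(0,T)\,.
\end{equation}
\item If $\{\mu_n\}$ is controlled and $\mu_n\wto\mu$, then $\mu$ is admissible and $S[\mu_n]\to S[\mu]$ strongly.
\end{enumerate}
\end{thm}

In (iv) we do not ask that $|\mu_n|\wto|\mu|$, so positive and negative sources may cancel in the limit.

\subsection{The Cauchy problem}
Let $m>1$, and let $\mu\ge0$ be a Radon measure on $\R^N\times[0,T)$. A solution of the Cauchy problem is a function $u\in L^m_{\mathrm{loc}}(\R^N\times[0,T))$ that satisfies \eqref{weak}, with $Q=\R^N\times(0,T)$, $\varphi(u)=u^m$ and $g=0$, for all $\psi\in C_c^\infty(\R^N\times[0,T))$. Balls $B_R$ are centered at the origin.

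\begin{thm}[Uniqueness without growth assumptions]\label{thm:cauchy}
Let $m>1$ and $\mu\ge0$.
\begin{enumerate}[(i)]
\item The Cauchy problem has at most one non-negative solution.
\item If it has one, then $\sup_{R\ge1}R^{-N-\frac2{m-1}}\mu_t(B_R)<\infty$ for every $t<T$.
\item If $\ell=\sup_{R\ge1}R^{-N-\frac2{m-1}}\mu_T(B_R)<\infty$, a non-negative solution exists up to the time $\min\{T,c\,\ell^{1-m}\}$, where $c>0$ depends only on $N$ and $m$.
\end{enumerate}
\end{thm}

\subsection{Discussion of optimality}
Condition \eqref{cap} distinguishes between sources at rest and in motion. If $m\le m_c$, points have zero capacity, so a point source at rest admits no solution. If instead a point source of constant intensity moves with constant non-zero velocity, its projection is a multiple of the length measure on a segment. A solution then exists if and only if $m>\frac{N-3}{N-1}$. Moreover, for $m\le m_c$ the admissible measures are not weakly closed, so mere boundedness of $\{\mu_n\}$ cannot suffice in Theorem \ref{thm:signed}(iv).

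We make no uniqueness claim for sign-changing solutions that are not dominated. By Theorem \ref{thm:signed}(iv), for $m>m_c$ they cannot be limits of bounded solutions whose data are bounded in $\M$.

\subsection{Organization of the paper}
Section \ref{sec:max} contains the maximum principle and the proof of Theorem \ref{thm:uniq}. Section \ref{sec:exist} deals with compactness and with existence for non-negative measures. Theorems \ref{thm:signed} and \ref{thm:cauchy} are proved in Sections \ref{sec:signed} and \ref{sec:cauchy}, respectively.

\section{A maximum principle for potentials and uniqueness: proofs}\label{sec:max}

\subsection{Energy on sublevel sets}
The first lemma is a variant of \cite[Lemma 4.7]{DK2}, used in \cite[Section 6]{GMPS}, in which the potential is allowed to be unbounded.

\begin{lem}\label{lem:energy}
Let $\Psi\in\Su$, and let $a\in L^1(Q)$ and $b\in L^1_{\mathrm{loc}}(Q)$ be non-negative. Suppose that, for a.e.\ $t$, the function $p(t)=\Psi-\int_0^ta$ belongs to $\Su$ and $-\Delta p(t)\ge b(t)$. Then
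\[
\int_0^T\!\!\int_{\{\Psi\le k\zeta\}}a\,b\,dxdt\le k^2\int_\Omega\zeta\,dx\qquad\forall k>0\,.
\]
\end{lem}
\begin{proof}
Let $D=\{\Psi\le k\zeta\}$ and $q(t)=\min\{p(t),k\zeta\}$. By (F1), $q(t)\in\Su\cap H^1_0(\Omega)$, and $e(t)=\norm{\nabla q(t)}_{L^2}^2$ is at most $k^2\int\zeta$. On $D$ we have $q=p$ at all times. Hence (F3), applied to $p(t)-q(t)$, gives $-\Delta q(t)\ge b(t)1_D$. Since $q(t)\ge q(t+h)$ for $h>0$, we obtain
\[
e(t)-e(t+h)=\big\langle-\Delta q(t)-\Delta q(t+h),\,q(t)-q(t+h)\big\rangle\ge\int_Db(t)\int_t^{t+h}a\,ds\,dx\,.
\]
The integral of the left-hand side over $(0,T-h)$ is at most $hk^2\int\zeta$. We divide by $h$ and use Fatou's lemma as $h\to0$.
\end{proof}

\begin{den}\label{def:tame}
A function $u$ on $Q$ has quasi-finite energy if there is $\Psi\in\Su$ such that $u\,\varphi(u)$ is integrable on $\{\Psi\le k\zeta\}\times(0,T)$ for every $k>0$.

A function $Y$, defined on $\Omega$ or on $Q$, is tame if for every $\varepsilon>0$ there are $k>0$ and $p\in\Su$, independent of time, such that $\norm{p}_{L^1}\le\varepsilon$ and $Y\le k\zeta+p$ a.e.
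\end{den}

Finite sums and maxima of tame functions are tame. If $f\in L^1_\zeta(\Omega)$, then $Gf$ is tame, because $Gf\le k\zeta+G[(f-k)^+]$.

\begin{cor}\label{cor:energy}
Let $u\ge0$ be a solution with data $(\mu,g)$, where $\mu$ may change sign, and let $\Psi=G\mu^+_T+Pg_T$. Then
\begin{equation}\label{energy}
w_u\le\Psi\qquad\text{and}\qquad\int_0^T\!\!\int_{\{\Psi\le k\zeta\}}u\,\varphi(u)\,dxdt\le k^2\int_\Omega\zeta\,dx\qquad\forall k>0\,.
\end{equation}
In particular, $u$ has quasi-finite energy.
\end{cor}
\begin{proof}
By \eqref{dual}, $\Psi-w_u(t)=Gu(t)+G\mu^+_{t,T}+G\mu^-_t+Pg_{t,T}$ at good times. Apply Lemma \ref{lem:energy} with $a=\varphi(u)$ and $b=u$.
\end{proof}

\subsection{The maximum principle}

\begin{pro}\label{pro:max}
Let $u,v\in L^1_\zeta(Q)$ have quasi-finite energy, with $\varphi(u),\varphi(v)\in L^1(Q)$. Let $Y(t)=Y_0+w_u(t)-w_v(t)$, where $Y_0\in L^1(\Omega)$ and $Y_0\le0$. If $Y$ is tame and
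\[
-\Delta Y(t)\le v(t)-u(t)\qquad\text{in}\;\;\mathcal D'(\Omega)\,,\;\text{for a.e.}\;\;t\,,
\]
then $Y\le0$.
\end{pro}
\begin{proof}
\step{Step 1: Localization.}
By taking a sum, we find a single $\Psi\in\Su$ that serves for both $u$ and $v$ in Definition \ref{def:tame}. Fix $\varepsilon>0$, let $k$ and $p$ be given by the tameness of $Y$, and put $X=Y-p-\varepsilon\Psi$. It suffices to prove that $X\le0$, since we may then let $\varepsilon\to0$. We have
\[
-\Delta X\le v-u\,,\qquad X\le k\zeta-\varepsilon\Psi\,,\qquad X(0)\le0\,.
\]
In particular $X\le0$ outside the set $D=\{\Psi\le k\zeta/\varepsilon\}$. Put $Z=X^+$ and $b=(v-u)^+1_{\{X>0\}}$. Then $0\le Z\le k\zeta$, and $-\Delta Z\le b$ by (F2).

\step{Step 2: An obstacle problem.}
We maximize
\[
J(\lambda)=\iint_Q\Big(Z\lambda-\tfrac12\,\lambda\,G\lambda\Big)dxdt\qquad\text{over}\;\;\{0\le\lambda\le b\}\,.
\]
This set is convex and weakly compact in $L^1_\zeta(Q)$. The linear part of $J$ is continuous. The map $\lambda\mapsto\iint\lambda\,G\lambda\in[0,\infty]$ is convex, and lower semicontinuous by Fatou's lemma. Hence there is a maximizer $\lambda$, and $\iint\lambda\,G\lambda<\infty$. Varying $\lambda$ in the directions $\min\{b-\lambda,1\}1_A$ and $-\min\{\lambda,1\}1_A$, for measurable $A\subset Q$, we find
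\[
Z\le G\lambda\quad\text{a.e.\ on}\;\;\{\lambda<b\}\,,\q\quad Z\ge G\lambda\quad\text{a.e.\ on}\;\;\{\lambda>0\}\,.
\]
Now $-\Delta(Z-G\lambda)\le b-\lambda$, and the right-hand side vanishes where $Z>G\lambda$. By (F2), $(Z-G\lambda)^+$ is subharmonic for a.e.\ $t$. Since it is bounded by $k\zeta$, it is zero. We have shown that
\begin{equation}\label{obstacle}
X\le G\lambda\quad\text{a.e.\ in}\;\;Q\,,\qquad X=G\lambda\,,\quad v>u\,,\quad x\in D\quad\text{a.e.\ on}\;\;\{\lambda>0\}\,.
\end{equation}

\step{Step 3: Monotonicity of the energy.}
Let $E(t)=\frac12\int_\Omega\lambda(t)\,G\lambda(t)$. For $t<0$ set $X(t)=X(0)$, $\lambda(t)=0$ and $u(t)=v(t)=0$. By \eqref{obstacle} and the positive definiteness of $G$, for $s$ and $t$ in a set of full measure we have
\[
\int_\Omega\lambda(t)X(t)=2E(t)\,,\qquad\int_\Omega\lambda(t)X(s)\le\int_\Omega\lambda(t)\,G\lambda(s)\le E(t)+E(s)\,.
\]
Therefore $E(t)-E(s)\le\int_\Omega\lambda(t)\,(X(t)-X(s))$. Take $s=t-h$ and integrate over $t\in(0,\tau)$. With the notation $A_hf(t)=\frac1h\int_{t-h}^tf$, we get
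\begin{equation}\label{steklov}
\frac1h\int_{\tau-h}^\tau E\,dt\le\int_0^\tau\!\!\int_D\lambda\,A_h[\varphi(u)-\varphi(v)]\,dxdt\,.
\end{equation}
Let $M=\max\{|u|,|v|\}$ and $e=M\varphi(M)$, so that $e\in L^1(D\times(0,T))$. By monotonicity of $\varphi$, we have $M(t)\,\varphi(M(s))\le e(t)+e(s)$. Since $\lambda\le2M$, the modulus of the last integrand in \eqref{steklov} is at most $4(e+A_he)$, which converges in $L^1(D\times(0,T))$ as $h\to0$. The integrand itself converges a.e. Hence, for a.e.\ $\tau$,
\[
E(\tau)\le\int_0^\tau\!\!\int_D\lambda\,\big(\varphi(u)-\varphi(v)\big)\,dxdt\le0\,,
\]
because $v>u$ where $\lambda>0$. Thus $\lambda=0$, and $X\le0$ by \eqref{obstacle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $F(t)=G\mu_t+Pg_t$ and $\tilde F(t)=G\tilde\mu_t+P\tilde g_t$. By assumption, $\tilde F(t)-F(s)\in\Su$ whenever $s\le t$. Extend $u$ and $w_u$ by zero to negative times, fix $h\in(0,T)$, and put
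\[
Y(t)=w_u(t-h)-w_v(t)\,.
\]
By \eqref{dual}, $-\Delta Y(t)\le v(t)-u(t-h)$ for a.e.\ $t$. Both $v$ and $u(\cdot-h)$ have quasi-finite energy by Corollary \ref{cor:energy}.

Choose finitely many good times $t_j$ for $v$ so that each interval $[t-h,t]\subset[0,T]$ contains one of them. For a.e.\ $t>h$, and $t_j\in[t-h,t]$, we have
\[
w_u(t-h)\le F(t-h)\le\tilde F(t_j)=w_v(t_j)+Gv(t_j)\le w_v(t)+Gv(t_j)\,.
\]
Since $Y(t)\le0$ for $t\le h$, it follows that $Y\le\sum_jGv(t_j)$, so $Y$ is tame. Proposition \ref{pro:max} gives $w_u(t-h)\le w_v(t)$, and we let $h\to0$. If the data coincide, we may exchange $u$ and $v$. Then $w_u=w_v$, and so $u=v$.
\end{proof}

\section{Compactness and existence: proofs}\label{sec:exist}

From now on $\varphi(u)=u^m$. For $m\le m_c$ we need two results of Baras and Pierre \cite[Section 4]{BP}; see also \cite{Ponce}. In both, ``null'' refers to the capacity $C_{2,1/(1-m)}$.
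\begin{enumerate}[(BP1)]
\item A measure of the form $f-\Delta z$, with $f\in L^1_{\mathrm{loc}}(\Omega)$ and $z\in L^{1/m}_{\mathrm{loc}}(\Omega)$, vanishes on null Borel sets.
\item If a finite measure $\pi\ge0$ on $\Omega$ vanishes on null Borel sets, then for every $\varepsilon>0$ there is a Borel function $0\le\chi\le1$ with $\int(1-\chi)\,d\pi\le\varepsilon$ and $G(\chi\pi)\in L^{1/m}(\Omega)$.
\end{enumerate}

\begin{lem}[Necessity]\label{lem:nec}
If $\mu\in\M$ is the datum of a solution, then $\mu$ is admissible.
\end{lem}
\begin{proof}
Let $m\le m_c$. H\"older's inequality gives $|w_u(t)|^{1/m}\le C\int_0^T|u|\,ds$, so $w_u(t)\in L^{1/m}_{\mathrm{loc}}(\Omega)$. At good times $\mu_t=u(t)-\Delta w_u(t)$. If $E$ is null, (BP1) yields $\mu(E'\times[0,t])=0$ for all Borel sets $E'\subset E$ and a.e.\ $t$. Such products determine the restriction of $\mu$ to $E\times[0,T)$, which therefore vanishes.
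\end{proof}

\subsection{Bounded data}
We recall some standard facts; see \cite[Chapters 5 and 10]{Vaz}. For $f\in L^\infty(Q)$ there is a unique bounded solution $u=S[f]$ with datum $f\,dxdt$. It satisfies $u^m\in L^2(0,T;H^1_0(\Omega))$, and it is the limit in $C([0,T];L^1(\Omega))$ of the implicit Euler scheme. The map $S$ is odd and satisfies \eqref{contr}, so it preserves order. We shall also use that
\begin{equation}\label{kato}
S[f]^+\;\;\text{and}\;\;S[f]^-\;\;\text{are solutions with data of norm at most}\;\;2\norm{f}_{L^1(Q)}.
\end{equation}
Indeed, applying (F2) to the scheme gives $\partial_tu^+-\Delta(u^+)^m=f^+-\kappa$ for a Radon measure $\kappa\ge0$. The function $Gf^+_t-w_{u^+}(t)-Gu^+(t)$ belongs to $H^1_0(\Omega)$, hence it equals $G\kappa_t$. In particular $G\kappa_t\le Gf_t^+$, which implies $\kappa_t(\Omega)\le\norm{f}_{L^1(Q)}$. The same argument applies to $u^-$.

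The next estimate prevents concentration of mass in the fast diffusion range.

\begin{lem}\label{lem:fast}
Let $m<1$, $0\le f\in L^\infty(Q)$, $u=S[f]$ and $\Psi=Gf_T$. For all $\tau>0$ and $t\in(0,T)$,
\begin{equation}\label{fast}
Gu(t)\le Gf_{t-\tau,t}+G\Big[\Big(\tfrac{\Psi}{(1-m)\tau}\Big)^{1/m}\Big].
\end{equation}
\end{lem}
\begin{proof}
For $t\le\tau$ this follows from \eqref{dual}. Otherwise, let $s=t-\tau$ and $h=(1-m)\tau$, and let $z\in H^1_0(\Omega)$ solve $-\Delta z+(z/h)^{1/m}=f_s$. Then $0\le z\le\Psi\le C\zeta$. For $r\in[0,\tau]$ put
\[
\theta(r)=(r/\tau)^{\frac1{1-m}}\,,\qquad a(r)=\theta(r)\,(z/h)^{1/m}\,,\qquad Y(r)=\theta(r)z-w_u(s+r)\,.
\]
Since $\theta'=\theta^m/h$, we have $Y'(r)=a(r)^m-u(s+r)^m$. Moreover $Y(0)\le0$, $Y\le C\zeta$, and
\[
-\Delta Y(r)=\theta(r)f_s-a(r)-f_{s+r}+u(s+r)\le u(s+r)-a(r)\,.
\]
All these functions are bounded, so Proposition \ref{pro:max} applies on $(0,\tau)$ and gives $z\le w_u(t)$. Hence $Gu(t)\le Gf_t-z=Gf_{s,t}+G[(z/h)^{1/m}]$.
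\end{proof}

\begin{lem}[Compactness]\label{lem:comp}
Let $\{f_n\}\subset L^\infty(Q)$ be bounded in $L^1_\zeta(Q)$. If $m<1$, assume in addition that for every $\varepsilon>0$ there are $f_n'\in L^\infty(Q)$ such that $\norm{f_n-f_n'}_{L^1(Q)}\le\varepsilon$ and $\{(G|f_n'|_T)^{1/m}\}$ is uniformly integrable in $\Omega$. Then a subsequence of $u_n=S[f_n]$ converges strongly.
\end{lem}
\begin{proof}
\step{Step 1: Uniform integrability of $u_n^m$.}
We have $|u_n|\le\bar u_n=S[|f_n|]$. By \eqref{green}, $\Psi_n=G|f_n|_T$ is bounded in $L^r(\Omega)$ for some $r>1$. The measure of $E_{n,k}=\{\Psi_n>k\zeta\}$ tends to zero as $k\to\infty$, uniformly in $n$. By \eqref{energy}, the same is true of
\[
\int_0^T\!\!\int_{E_{n,k}}\bar u_n^m\le\int_{E_{n,k}}\Psi_n\,,
\]
while for fixed $k$ the sequence $\bar u_n$ is bounded in $L^{m+1}$ outside $E_{n,k}\times(0,T)$. Hence $\{u_n^m\}$ is uniformly integrable.

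\step{Step 2: Uniform integrability of $\zeta u_n$.}
For $m\ge1$ this follows from Step 1. Let $m<1$. By \eqref{contr}, it is enough to treat the case $f_n=f_n'$. The function $q=\min\{\Psi_n/k,\zeta\}$ is the potential of a non-negative measure, and $q=\zeta$ on $E_{n,k}$. We integrate \eqref{fast}, written for $\bar u_n$, against this measure and then in time. This gives
\[
\int_0^T\!\!\int_{E_{n,k}}\zeta\,\bar u_n\le\tau\iint_Q\zeta\,|f_n|+C\,T\,\tau^{-\frac1m}\int_\Omega\min\{\Psi_n/k,\zeta\}\,\Psi_n^{1/m}\,.
\]
The last integral tends to zero as $k\to\infty$, uniformly in $n$, because $\{\Psi_n^{1/m}\}$ is uniformly integrable. As $\tau$ is arbitrary, so does the left-hand side, and we conclude as in Step 1.

\step{Step 3: Convergence in measure.}
Here we follow the truncation method of \cite{BG}. Let $T_k$ be the truncation at the levels $\pm k$. Testing the equation with $\zeta\,T_k(u_n^m)$, and using $-\Delta\zeta\ge0$, we get
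\[
\iint_Q\zeta\,|\nabla T_k(u_n^m)|^2\le k\iint_Q\zeta\,|f_n|\,.
\]
Let $H\in C^2(\R)$ be such that $H'$ has compact support in $\R\setminus\{0\}$, and let $\omega\Subset\Omega$ be a ball. Then $H(u_n)$ is bounded in $L^2(0,T;H^1(\omega))$, and
\[
\partial_tH(u_n)=\operatorname{div}\big(H'(u_n)\nabla u_n^m\big)-\nabla\big(H'(u_n)\big)\cdot\nabla u_n^m+H'(u_n)f_n
\]
is bounded in $L^1(0,T;H^{-1}(\omega)+L^1(\omega))$. By \cite[Corollary 4]{Simon}, $\{H(u_n)\}$ is precompact in $L^1(\omega\times(0,T))$. We let $H$ approximate the identity locally uniformly, and recall that $u_n^m$ is bounded in $L^1(Q)$. A diagonal argument yields a subsequence of $u_n$ that converges in measure, and Vitali's theorem completes the proof.
\end{proof}

\subsection{Non-negative measures}
Let $\eta_j(x,t)$ be the product of a radial mollifier supported in $B_{1/j}$ and of a mollifier in time supported in $(0,1/j)$. Let $\Omega_j=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2/j\}$, and let $R_j\mu\in L^\infty(Q)$ be the restriction to $Q$ of $\eta_j*(1_{\Omega_j}\mu)$. The operator $R_j$ is linear and preserves order, and $R_j\mu\wto\mu$ for $\mu\in\M$. Since the Green function is superharmonic,
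\begin{equation}\label{moll}
G|R_j\mu|_T\le G|\mu|_T\,.
\end{equation}

\begin{pro}\label{pro:pos}
If $\mathcal K\subset\M$ is controlled, the set $\{S[R_j\mu]:\mu\in\mathcal K,\ j\ge1\}$ is strongly precompact. If $\mu\ge0$ is admissible, $S[R_j\mu]$ converges strongly to the unique non-negative solution with datum $\mu$, which we call $S[\mu]$. On non-negative measures, $S$ preserves order and satisfies Theorem \ref{thm:signed}(iv).
\end{pro}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:comp}. For $m_c<m<1$ it holds with $f_n'=f_n$, by \eqref{green}. For $m\le m_c$, let $\nu$ be as in Definition \ref{def:adm}, and let $\chi$ be given by (BP2) for $\pi=|\nu|_T$. If $f=R_j\mu$ with $\mu\in\mathcal K$, we take $f'=R_j(\chi\mu)$. Then $\norm{f-f'}_{L^1(Q)}\le\varepsilon$, and $G|f'|_T\le G(\chi\pi)\in L^{1/m}(\Omega)$ by \eqref{moll}.

Identity \eqref{weak} is stable under strong convergence of solutions and weak convergence of data. Hence, for $\mu\ge0$, every limit point of $S[R_j\mu]$ is a non-negative solution with datum $\mu$, and Theorem \ref{thm:uniq} shows that there is only one. Order is preserved in the limit. Finally, if $\mu_n\ge0$ is controlled and $\mu_n\wto\mu$, then $\{S[\mu_n]\}$ lies in the closure of a precompact set. Its limit points are non-negative solutions with datum $\mu$. So $\mu$ is admissible by Lemma \ref{lem:nec}, and all limit points equal $S[\mu]$.
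\end{proof}

\begin{cor}[Lateral data]\label{cor:lateral}
Let $m\ge1$, and let $(\mu,g)$ be non-negative data as in Definition \ref{def:sol}. There is a unique non-negative solution $u$ with these data. If $\mu\in\M$, then $u\ge S[\mu]$.
\end{cor}
\begin{proof}
Choose $0\le g_j\in L^\infty(Q)$ such that $\zeta g_j$ converges to $|\partial_n\zeta|\,g$ in the duality with $C(\overline Q)$. If $\psi$ is a test function, $\psi/\zeta$ is continuous on $\overline Q$ and equals $\partial_n\psi/\partial_n\zeta$ on the lateral boundary. Hence $\iint g_j\psi\to-\int\partial_n\psi\,dg$. Also $\iint\psi R_j\mu\to\int\psi\,d\mu$, and $R_j\mu+g_j$ is bounded in $L^1_\zeta(Q)$. By Lemma \ref{lem:comp}, a subsequence of $S[R_j\mu+g_j]$ converges strongly to a non-negative solution with data $(\mu,g)$, which is unique by Theorem \ref{thm:uniq}. The last assertion follows from $S[R_j\mu+g_j]\ge S[R_j\mu]$.
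\end{proof}

\section{Signed measures: proofs}\label{sec:signed}

In this section $g=0$. A solution extended by zero to $-1<t<0$ is again a solution, with the same datum. After a translation, we may thus assume that the given data and solutions vanish for $t<1$. We then regard $t=0$ as a good time, with $u(0)=0$. A \emph{good partition} is a partition $0=t_0<t_1<\dots<t_n=T$ in which $t_0,\dots,t_{n-1}$ are good times for all solutions under consideration.

By \eqref{dual}, a non-negative solution $q$ with datum $\nu\in\M$ satisfies, at good times $s<t$,
\begin{equation}\label{incr}
0\le w_q(t)-w_q(s)\le G\nu_{s,t}+Gq(s)\,.
\end{equation}

\subsection{Construction of the solution map}

\begin{lem}[Separation of signs]\label{lem:sep}
Let $\mu\in\M$ and $\varepsilon>0$. For every sufficiently fine partition of $[0,T]$ there are $k>0$ and $p\in\Su$, with $\norm{p}_{L^1}\le\varepsilon$, such that
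\[
\sum_j\min\big\{G\mu^+_{t_j,t_{j+1}},\,G\mu^-_{t_j,t_{j+1}}\big\}\le k\zeta+p\,.
\]
\end{lem}
\begin{proof}
Since $\mu^+\perp\mu^-$, there are disjoint compact sets $K^\pm\subset\Omega\times[0,T)$ such that the restrictions $r^\pm$ of $\mu^\pm$ to the complement of $K^\pm$ have arbitrarily small mass. We choose them so that $p=G(r^++r^-)_T$ has norm at most $\varepsilon$. Let $d>0$ be the distance between $K^+$ and $K^-$, and let the mesh be less than $d/2$. In each slab $t_j\le t\le t_{j+1}$, the spatial projections of $K^+$ and $K^-$ are at least $d/2$ apart. So every $x\in\Omega$ is at least $d/4$ away from one of them. It remains to recall that the Green function satisfies $G(x,y)\le C_d\,\zeta(x)$ for $|x-y|\ge d/4$.
\end{proof}

\begin{pro}\label{pro:between}
Let $\mu\in\M$ be admissible. There is exactly one solution $u$ with datum $\mu$ such that
\begin{equation}\label{between}
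-S[\mu^-]\le u\le S[\mu^+]\,.
\end{equation}
We call it $S[\mu]$. It is the strong limit of $S[R_j\mu]$. The map $S$ is odd and satisfies \eqref{contr}. Moreover:
\begin{enumerate}[(a)]
\item $S[\mu]^+$ and $S[\mu]^-$ are solutions with data of norm at most $2\norm{\mu}$;
\item $S$ maps controlled sets into strongly precompact sets;
\item if $\alpha_n,\beta_n\ge0$ are controlled, $\alpha_n\wto\mu^+$ and $\beta_n\wto\mu^-$, then $S[\alpha_n-\beta_n]\to S[\mu]$ strongly.
\end{enumerate}
\end{pro}
\begin{proof}
Let $u$ and $v$ be solutions with datum $\mu$ that satisfy \eqref{between}, and put $q_\pm=S[\mu^\pm]$. By Corollary \ref{cor:energy}, $u$ and $v$ have quasi-finite energy. The function $Y=w_u-w_v$ satisfies $Y(t)=G(v-u)(t)$ at good times. For good $s<t$, equation \eqref{dual} and the inequalities $q_+-v\ge0$ and $u+q_-\ge0$ give
\begin{align*}
Y(t)-Y(s)&\le\int_s^t\big(q_+^m-v^m\big)\le G\mu^-_{s,t}+G(q_+-v)(s)\,,\\
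Y(t)-Y(s)&\le\int_s^t\big(u^m+q_-^m\big)\le G\mu^+_{s,t}+G(u+q_-)(s)\,.
\end{align*}
Take a good partition and choose $s=t_j$ for $t\in(t_j,t_{j+1})$. We find that $Y$ is bounded above by the sum in Lemma \ref{lem:sep} plus a tame function. As the partition may be arbitrarily fine, $Y$ is tame. Proposition \ref{pro:max} gives $Y\le0$, and by symmetry $u=v$.

Next, $-S[R_j\mu^-]\le S[R_j\mu]\le S[R_j\mu^+]$. By Proposition \ref{pro:pos}, $S[R_j\mu]$ has strong limit points, and each of them is a solution that satisfies \eqref{between}. So the whole sequence converges. Oddness, \eqref{contr} and (a) follow from the corresponding properties for bounded data, using Fatou's lemma and \eqref{kato}. Property (b) follows from Proposition \ref{pro:pos}. As for (c), we have $-S[\beta_n]\le S[\alpha_n-\beta_n]\le S[\alpha_n]$, so every limit point satisfies \eqref{between}.
\end{proof}

\subsection{Shifting the positive and negative sources}
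For $|h|<1$, let $\alpha^h\in\M$ be the time shift of $\alpha$, defined by $\alpha^h_t=\alpha_{t+h}$ for $0\le t<T$. If $\alpha\ge0$ is admissible, the family $\{\alpha^h\}$ is controlled and $\alpha^h\wto\alpha$ as $h\to0$.

\begin{den}\label{def:type}
Let $\alpha,\beta\in\M$ be non-negative and admissible. A solution $u$ with datum $\alpha-\beta$ is of type $(\alpha,\beta)$ if it has quasi-finite energy and, for $s=0$ and for a.e.\ $s\in(0,T)$, there is a tame function $\Theta_s$ on $\Omega$ such that
\[
-G\beta_{s,t}-\Theta_s\le w_u(t)-w_u(s)\le G\alpha_{s,t}+\Theta_s\qquad\text{for a.e.}\;\;t>s\,.
\]
\end{den}

Since $-S[\beta]\le S[\alpha-\beta]\le S[\alpha]$, it follows from \eqref{incr} that $S[\alpha-\beta]$ is of type $(\alpha,\beta)$.

\begin{lem}\label{lem:squeeze}
If $u$ is of type $(\alpha,\beta)$, then
\begin{equation}\label{squeeze}
w_{S[\alpha^{-h}-\beta^{h}]}\le w_u\le w_{S[\alpha^{h}-\beta^{-h}]}\qquad\forall h\in(0,1)\,.
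\end{equation}
In particular, a solution of type $(\mu^+,\mu^-)$ coincides with $S[\mu]$.
\end{lem}
\begin{proof}
Let $v=S[\alpha^h-\beta^{-h}]$ and $Y=w_u-w_v$. By \eqref{dual},
\[
-\Delta Y(t)=-\alpha_{t,t+h}-\beta_{t-h,t}+v(t)-u(t)\le v(t)-u(t)\,.
\]
Take a good partition of mesh at most $h$, whose nodes are admitted in Definition \ref{def:type} for both $u$ and $v$. We use that definition with $s=t_j$, together with \eqref{dual} at $t_j$. It gives a tame function $\Theta$ such that, for a.e.\ $t\in(t_j,t_{j+1})$,
\[
w_u(t)\le G\big(\alpha_t-\beta_{t_j}\big)+\Theta\,,\qquad w_v(t)\ge G\big(\alpha_{t_j+h}-\beta_{t-h}\big)-\Theta\,.
\]
Since $t\le t_j+h$, we obtain $Y\le2\Theta$. Proposition \ref{pro:max} yields the second inequality in \eqref{squeeze}. The first one follows by considering $-u$, which is of type $(\beta,\alpha)$. If $(\alpha,\beta)=(\mu^+,\mu^-)$, both bounds converge to $w_{S[\mu]}$ as $h\to0$, by Proposition \ref{pro:between}(c).
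\end{proof}

The next result shows that $u^+$ and $u^-$ cannot carry a common singular source that cancels in the equation for $u$. Step 1 of the proof is an analogue of the inverse maximum principle of Dupaigne and Ponce \cite{DP}.

\begin{pro}\label{pro:kato}
Let $u$ be a solution with datum $\mu\in\M$. If $u^+$ and $u^-$ are solutions with data in $\M$, then $u=S[\mu]$.
\end{pro}
\begin{proof}
Write $q_1=u^+$ and $q_2=u^-$, and let $\nu_1$ and $\nu_2$ be their data, so that $\mu=\nu_1-\nu_2$. All these measures are admissible by Lemma \ref{lem:nec}. By Corollary \ref{cor:energy} and \eqref{incr}, $q_i$ is of type $(\nu_i^+,\nu_i^-)$. Hence Lemma \ref{lem:squeeze} gives
\begin{equation}\label{qi}
q_i=S[\nu_i]\le S[\nu_i^+]\,,\qquad i=1,2\,.
\end{equation}

\step{Step 1: The potential $G(\nu_i^-)_T$ is tame.}
From \eqref{incr} we get $G(\nu_i^-)_{s,t}\le G(\nu_i^+)_{s,t}+Gq_i(s)$ at good times $s<t$, and also for $t=T$ by passing to the limit. Therefore
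\[
G(\nu_i^-)_{s,t}\le\min\big\{G(\nu_i^+)_{s,t},\,G(\nu_i^-)_{s,t}\big\}+Gq_i(s)\,.
\]
We sum over a fine good partition and apply Lemma \ref{lem:sep}.

\step{Step 2: The common part is tame.}
Let $\gamma=\min\{\nu_1^+,\nu_2^+\}$, so that $S[\gamma]\le S[\nu_i^+]$. At every point, one of $q_1$ and $q_2$ vanishes. Together with \eqref{qi}, this gives
\[
S[\gamma]^m\le\sum_{i=1}^2\big(S[\nu_i^+]^m-q_i^m\big)\,.
\]
We integrate in time and use \eqref{dual} and \eqref{qi}, obtaining $w_{S[\gamma]}\le G(\nu_1^-)_T+G(\nu_2^-)_T$. By Step 1, the function $G\gamma_t=w_{S[\gamma]}(t)+GS[\gamma](t)$ is tame for every good $t$. Since $G\gamma_{t,T}\in\Su$ tends to zero in $L^1(\Omega)$ as $t\to T$, the function $G\gamma_T$ is tame as well.

\step{Step 3: Conclusion.}
We have $\nu_1^+-\gamma=(\nu_1^+-\nu_2^+)^+\le\mu^+$. Hence, by \eqref{incr},
\[
w_u(t)-w_u(s)\le w_{q_1}(t)-w_{q_1}(s)\le G\mu^+_{s,t}+G\gamma_T+Gq_1(s)\,.
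\]
The corresponding lower bound, with $\mu^-$ and $q_2$, is obtained in the same way. Also, $u$ has quasi-finite energy, because $q_1$ and $q_2$ do. Thus $u$ is of type $(\mu^+,\mu^-)$, and Lemma \ref{lem:squeeze} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Statements (i) and (iii) follow from Lemma \ref{lem:nec} and Proposition \ref{pro:between}. The solution $S[\mu]$ is dominated, since $|S[\mu]|\le S[|\mu|]$.

Let us prove (iv). By Proposition \ref{pro:between}(a)--(b), every subsequence has a further subsequence along which $S[\mu_n]$ converges strongly to some $u$, and the data of $S[\mu_n]^\pm$ converge weakly. Then $u$ is a solution with datum $\mu$, so $\mu$ is admissible, and $u^\pm$ are solutions with data in $\M$. Proposition \ref{pro:kato} gives $u=S[\mu]$.

We are left with uniqueness in (ii). Let $u$ be a solution with datum $\mu$, and let $|u|\le q$, where $q$ is a solution with datum $\nu\in\M$. By Lemma \ref{lem:nec}, $\nu$ is admissible. By Corollary \ref{cor:energy} and \eqref{incr}, $u$ is of type $(\alpha,\beta)$, with $\alpha=\mu^++\nu^+$ and $\beta=\mu^-+\nu^+$. The measures $\alpha^{\pm h}-\beta^{\mp h}$ form a controlled family and converge weakly to $\mu$ as $h\to0$. In view of (iv), both bounds in \eqref{squeeze} converge to $w_{S[\mu]}$. Hence $u=S[\mu]$.
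\end{proof}

\section{The Cauchy problem: proofs}\label{sec:cauchy}

Let $m>1$. Solving the Cauchy problem is equivalent to requiring that
\begin{equation}\label{integrated}
u(t)-\Delta w_u(t)=\mu_t\qquad\text{in}\;\;\mathcal D'(\R^N)
\end{equation}
for a.e.\ $t$; such times are again called good. We use two classical results on the equation without source.
\begin{itemize}
\item (Aronson--Caffarelli \cite{AC}.) If $v\ge0$ is a continuous solution for $0<t\le t_0$, with initial trace $\pi$, then for all $x_0\in\R^N$ and $r>0$
\begin{equation}\label{AC}
\pi(B_r(x_0))\le C\Big[t_0^{-\frac1{m-1}}\,r^{N+\frac2{m-1}}+t_0^{\frac N2}\,v(x_0,t_0)^{1+\frac{N(m-1)}2}\Big].
\end{equation}
\item (B\'enilan--Crandall--Pierre \cite{BCP}.) If $\pi\ge0$ and $\pi(B_R)\le\ell R^{N+2/(m-1)}$ for all $R\ge1$, the Cauchy problem with datum $\pi\otimes\delta_0$ has a non-negative solution up to the time $c\,\ell^{1-m}$.
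\end{itemize}
We write $G_R$ and $S_R$ for the operators $G$ and $S$ in $B_R$. They act on measures restricted to $B_R\times[0,T')$, where $T'<T$ is arbitrary; by uniqueness, the choice of $T'$ is immaterial.

\begin{lem}\label{lem:local}
Let $u\ge0$ solve the equation with datum $\mu\ge0$ in $B_{R'}\times[0,T)$, and let $R<R'$ and $T'<T$. Then $u$ is a solution in $B_R\times(0,T')$ with data $(\mu,g)$, for some $g\ge0$. Consequently, $S_R[\nu]\le u$ whenever $0\le\nu\le\mu$.
\end{lem}
\begin{proof}
At good times $\Delta w_u(t)$ is a measure in a neighborhood of $\overline B_R$, so $w_u(t)\in W^{1,1}(B_R)$. The function $w_u(t)-G_R(\mu_t-u(t))$ is harmonic in $B_R$ and has the same trace as $w_u(t)$. Hence it is the Poisson integral of this trace. The traces are non-negative and non-decreasing in $t$. For a.e.\ $t<T'$ they are therefore of the form $g_t$, for a finite measure $g\ge0$. This proves \eqref{dual}, and the last assertion follows from Corollary \ref{cor:lateral}.
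\end{proof}

In particular, $S_R[\nu]$ is non-decreasing in $R$. Call its limit $\underline S[\nu]$. By monotone convergence, $\underline S[\nu]$ solves the Cauchy problem as soon as it belongs to $L^m_{\mathrm{loc}}(\R^N\times[0,T))$. It lies below every non-negative solution whose datum is at least $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
\step{Step 1: Existence.}
Let $v$ be the solution of \cite{BCP} with datum $\mu_T\otimes\delta_0$. By Lemma \ref{lem:local}, $v$ is a solution in $B_R$ with non-negative lateral data. Since $\mu_t\le\mu_T$, Theorem \ref{thm:uniq} gives $w_{S_R[\mu]}\le w_v$ in $B_R$, as long as both are defined. Letting $R\to\infty$, we see that $\underline S[\mu]$ is a solution up to the time $\min\{T,c\,\ell^{1-m}\}$. This proves (iii).

\step{Step 2: Growth.}
Let $u\ge0$ be a solution, and fix a good time $\tau<T$. Below, $C$ may depend on $u$ and $\tau$, but not on $R\ge1$. By \eqref{integrated}, $u\,1_{\{t>\tau\}}$ is a solution whose datum is at least $u(\tau)\otimes\delta_\tau$. It therefore lies above the usual solution of the porous medium equation that starts at time $\tau$ from $u(\tau)1_{B_R}$, and the latter is continuous for $t>\tau$. We apply \eqref{AC} to this solution at a fixed Lebesgue point $(x_0,t_0)$ of $u$, with $t_0>\tau$. This gives
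\[
\int_{B_R}u(\tau)\,dx\le C\,R^{N+\frac2{m-1}}\,.
\]
There is a radial $C^{1,1}$ function $\xi$, supported in $\overline B_{2R}$, such that $0\le\xi\le CR^{2-N}$ and $\Delta\xi=|B_{2R}|^{-1}1_{B_{2R}}-|B_R|^{-1}1_{B_R}$. We test the inequality $\Delta w_u(\tau)\le u(\tau)$ with $\xi$, and sum over dyadic radii. The result is
\begin{equation}\label{growth}
\int_0^\tau\!\!\int_{B_R}u^m\,dxdt=\int_{B_R}w_u(\tau)\,dx\le C\,R^{N+\frac{2m}{m-1}}\,.
\end{equation}
Testing \eqref{integrated} with a cutoff function at scale $R$, we conclude that $\mu_\tau(B_R)\le CR^{N+2/(m-1)}$. This proves (ii).

\step{Step 3: Uniqueness.}
It suffices to show that $u$ equals $v=\underline S[\mu]$ on $(0,\tau)$. We know that $u\ge v$. Put
\[
a=u^m-v^m\,,\qquad b=u-v\,,\qquad Y(t)=\int_0^ta\,ds\,.
\]
Then $Y\ge0$ is non-decreasing in time, $\Delta Y=b\ge0$, and $a\le mu^{m-1}b$. Fix $t\le\tau$, and let $M(R)=\esssup_{B_R}Y(t)$. Since $Y(t)$ is subharmonic and $Y(t)\le w_u(\tau)$, estimate \eqref{growth} gives $M(R)\le CR^{2m/(m-1)}$.

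We apply Lemma \ref{lem:energy} in $B_{2R}\times(0,t)$, with the constant function $\Psi=M(2R)$. In this ball $\zeta=(4R^2-|x|^2)/(2N)$, so the choice $k=2NM(2R)/(3R^2)$ yields
\[
\int_0^t\!\!\int_{B_R}a\,b\le C\,R^{N-2}M(2R)^2\,.
\]
On the other hand, \eqref{growth} and H\"older's inequality give $\int_0^t\int_{B_R}u^{m-1}\le C\,t^{1/m}R^{N+2}$. Using the mean value inequality and $a\le(mu^{m-1})^{1/2}(ab)^{1/2}$, we obtain
\[
M(R/2)\le C\,R^{-N}\int_0^t\!\!\int_{B_R}a\le C_1\,t^{\frac1{2m}}\,M(2R)\qquad\forall R\ge1\,,
\]
with $C_1$ independent of $t$ and $R$. Choose $t_1>0$ such that $C_1t_1^{1/(2m)}<4^{-2m/(m-1)}$. Iterating the last inequality, and recalling the growth of $M$, we find that $Y(t)=0$ for $t\le\min\{t_1,\tau\}$. The same argument applies on successive intervals of length $t_1$, with the same constant $C_1$. Hence $Y=0$ up to time $\tau$, so $u=v$, and (i) is proved.
\end{proof}

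\end{document}
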